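\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantum Coin Flipping at Long Distance and up to the Exact Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that attenuated laser pulses and threshold detectors can flip a coin more securely than any classical protocol over 150 km of fibre. With the same link parameters, Pappa, Chailloux, Diamanti and Kerenidis reached 21 km. Our analysis covers losses, noise, dark counts, multi-photon pulses and finite statistics. We also determine exactly when a quantum advantage is possible with an untrusted receiver that has two binary measurements: they must be incompatible. For a BB84 receiver the threshold error rate is $14.6\%$, compared with $4\%$ for the protocol used in loss-tolerant experiments. On the same link, single photons then give an advantage up to 189.3 km, and no source or protocol gives one with this receiver beyond 189.4 km.
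\end{abstract}

\maketitle

{\bf Introduction} -- In coin flipping, two remote players who do not trust each other try to produce a common random bit \cite{blum}. Let $p_A$ and $p_B$ be upper bounds on the probability that a malicious Alice, respectively Bob, makes the other player output a chosen value. Let $H$ be the probability that two honest players abort. H\"anggi and Wullschleger \cite[Theorem 1]{han} proved that every classical protocol with $p_A,p_B\geq 1/2$ obeys
\begin{equation}
H\geq 2(1-p_A)(1-p_B), \label{cl}
\end{equation}
and that this is tight. A protocol that violates (\ref{cl}) has a \emph{quantum advantage}. With ideal quantum devices, $H=0$ is compatible with cheating probabilities close to $1/\sqrt2$ \cite{ck}.

Much less has been achieved with realistic devices. Berl\'in et al.\ \cite{berlin} gave a loss-tolerant single-photon protocol with cheating probability $0.9$. Chailloux \cite{chai} lowered this to $0.859$ with two qubits. Pappa et al.\ \cite{pappa} adapted the first of these protocols to laser pulses, and obtained an advantage up to 21 km, with $H\approx1\%$ and cheating probability about $0.91$. Their scheme was implemented over 15 km \cite{plug}. Later work brought in quantum-dot sources \cite{dots,vajner} and a measurement-device-independent variant \cite{mdi}, and reduced aborts by nested repetition \cite{zhang}.

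Two obstacles limit this approach. First, Bob chooses the pulse on which the coin is flipped, so he can look for one with several photons. Second, the underlying protocol aborts with probability equal to half the error rate. By (\ref{cl}), it therefore needs an error rate below $4\%$, even with perfect single photons.

{\bf Our work} -- We address both obstacles. In our first protocol Alice chooses the pulse, after a decoy-state test, and Bob renews his challenge when she announces the second of two bases. With the parameters of \cite{pappa}, it has cheating probability $0.875$ and $H\leq0.94\%$ at 100 km, and it keeps an advantage at 150 km. Our second protocol uses single photons and has an advantage at every error rate below
\[
f=\frac{2-\sqrt2}{4}\approx 0.14645 .
\]
We prove that this threshold is optimal for an untrusted receiver. Neither protocol needs entanglement or quantum memory.

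Decoy states come from quantum key distribution (QKD) \cite{decoy}, and a related test has been used against a dishonest receiver in delegated computation \cite{garnier}. The second protocol borrows the parity-oblivious encoding of \cite{spek}, the idea of announcing a bit and then contesting it from \cite{ck}, and repetition on failure from \cite{zhang}.

Our assumptions are as follows. Honest Alice's source emits the prescribed states, and malicious Bob is unrestricted. Honest Bob's receiver takes a setting $\beta\in\{1,2\}$ for each pulse and returns either a bit or no click. It is \emph{untrusted}: malicious Alice chooses the two measurements applied to each pulse, in any dimension, and may entangle all the pulses with her laboratory. We require that settings and results do not leak, and that the no-click operator is the same for both settings. The last condition holds for an active basis choice followed by two equally efficient threshold detectors, with a random bit assigned to double clicks. Aborts are announced, and an ill-formed message causes an abort.

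{\bf Protocol} -- We use the BB84 states \cite{bb84}
\[
\lvert\phi_{1,c}\rangle=\lvert c\rangle,\qquad
\lvert\phi_{2,c}\rangle=\big(\lvert0\rangle+(-1)^c\lvert1\rangle\big)/\sqrt2 .
\]
The parameters are an intensity $\mu$, integers $K$ and $M$, a threshold $\sigma\in(0,1)$ and a probability $\kappa$.
\begin{enumerate}
\item For $i=1,\dots,K$, Alice picks a basis $\alpha_i\in\{1,2\}$, a bit $c_i$ and a type, signal or decoy, uniformly and independently. She sends a phase-randomised laser pulse with polarisation $\phi_{\alpha_i,c_i}$. Its mean photon number is $\mu$ for a signal and $\mu/2$ for a decoy.
\item Bob measures each pulse on arrival, choosing $\beta_i=1$ with probability $1/3$ and $\beta_i=2$ otherwise. He announces the set $D$ of the first $M$ pulses that clicked, or aborts if there are fewer.
\item Let $S$ be the number of signals in $D$. Alice aborts unless $1\leq S\leq\sigma M$. She announces a uniformly random signal $j\in D$.
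\item Bob sends a random bit $b_1$. Alice announces $\alpha_j$. If $\alpha_j=2$, Bob sends a fresh random bit $b_2$.
\item Alice announces $c_j$. If $\beta_j=\alpha_j$ and Bob's result differs from $c_j$, he aborts with probability $\kappa$. If there is no abort, the outcome is $c_j\oplus b_{\alpha_j}$.
\end{enumerate}

{\bf Honest Player Abort} -- On the honest link, each photon is registered independently with probability $t$, which includes the detector efficiency. If some photon is registered, the resulting bit is flipped with probability $e$. If none is, a dark count gives a random bit with probability $d$. A pulse of intensity $x$ thus clicks with probability
\[
Q_x=1-(1-d)\exp(-xt).
\]
A signal that clicks in the correct basis has error rate
\begin{equation}
E=\frac{e\,[1-\exp(-\mu t)]+\frac d2\exp(-\mu t)}{Q_\mu}. \label{E}
\end{equation}
Fix $\varepsilon>0$, put $\gamma=\exp(-2\varepsilon^2M)$, and choose
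\begin{equation}
K\geq\frac{2.02\,M}{Q_\mu+Q_{\mu/2}},\qquad
\sigma\geq\frac{Q_\mu}{Q_\mu+Q_{\mu/2}}+\varepsilon. \label{par}
\end{equation}
Honest players can abort at three points.
\begin{enumerate}
\item In step 2, the expected number of clicks is at least $1.01M$. By the Chernoff bound, Bob aborts with probability at most $\exp(-M/20200)$.
\item In step 3, each element of $D$ is independently a signal with probability $Q_\mu/(Q_\mu+Q_{\mu/2})\geq1/2$. By Hoeffding's inequality, Alice aborts with probability at most $\gamma+2^{-M}$.
\item In step 5, the bases agree with probability $1/2$, so Bob aborts with probability $\kappa E/2$.
\end{enumerate}
Adding these gives
\begin{equation}
H\leq \kappa E/2+\gamma+2\exp(-M/20200). \label{H}
\end{equation}
Aborts are independent of $b_1$ and $b_2$, so the two outcomes are equally likely.

{\bf Malicious Alice} -- Suppose that Alice wants the outcome $o$, and write $\bar o=o\oplus1$. The click operator $C$ of a pulse does not depend on the setting. Hence the operator for result $c$ in setting $\beta$ has the form $\sqrt C N_{\beta,c}\sqrt C$, where $\{N_{\beta,0},N_{\beta,1}\}$ is a binary measurement. As is usual in QKD, we may let Bob first determine whether there is a click, and postpone both the choice of $\beta$ and the binary measurement until step 5.

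Condition on everything up to the announcement of $j$, and let $\rho$ be Bob's state for that pulse. It is independent of $b_1$. Alice's announcement of a basis $\alpha$ splits it into subnormalised states, $\rho=\rho_1+\rho_2$. These may depend on $b_1$, but not on $b_2$. She can succeed only by announcing the bit $o\oplus b_\alpha$. Averaged over Bob's bits, her failure probability is therefore at least
\begin{align*}
&\mathbb E\Big[\tfrac{\kappa}{3}\tr(N_{1,\bar o\oplus b_1}\rho_1)
+\tfrac{2\kappa}{3}\tr(N_{2,\bar o\oplus b_2}\rho_2)\Big]\\
&\qquad=\tfrac\kappa3\,\mathbb E\big[\tr(N_{1,\bar o\oplus b_1}\rho_1)+\tr\rho_2\big]\\
&\qquad\geq\tfrac\kappa3\,\mathbb E\big[\tr(N_{1,\bar o\oplus b_1}\rho)\big]=\tfrac\kappa6 .
\end{align*}
The first equality uses the fresh bit $b_2$, and the inequality uses $N_{1,c}\leq I$. We may thus take
\begin{equation}
p_A=1-\kappa/6. \label{pA}
\end{equation}

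{\bf Malicious Bob} -- Phase randomisation makes each pulse a mixture of photon-number states. We give Bob all the photon numbers $n_i$ and condition on them. The state that he receives is then independent of the types. Put
\[
h_0=3,\qquad h_1=1,\qquad h_n=0\quad(n\geq2).
\]

We first show that, given the types, $D$ and $j$, Bob misses his target $o$ with probability at least $fh_{n_j}$. The bit $b_2$ matters only if Alice announces basis 2, so we may let him always compute it as he would after that announcement. Fix $D$ and $j$, and average over the independent bases and bits of the other pulses. His strategy then gives operators $G_{b_1b_2}\geq0$ on pulse $j$, for the event that he announces $D$ and, when told $j$, produces $b_1,b_2$. He fails whenever $c_j=\bar o\oplus b_{\alpha_j}$.

Let $\Pi_{\alpha,c}$ project on $\phi_{\alpha,c}$. Two such projectors from different bases have a sum with least eigenvalue $1-1/\sqrt2=2f$. So for $n_j=1$, he announces $D$ and fails with probability at least
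\[
\tfrac14\sum_{b_1,b_2}\tr\big[G_{b_1b_2}(\Pi_{1,\bar o\oplus b_1}+\Pi_{2,\bar o\oplus b_2})\big]
\geq f\sum_{b_1,b_2}\tfrac12\tr G_{b_1b_2}.
\]
The last sum is the probability of $D$, as required. For $n_j=0$ he fails with probability at least $1/2>3f$. For $n_j\geq2$ there is nothing to prove.

Next we bound the average of $h_{n_j}$. Given the photon numbers and $D$, the types are still independent. The odds of signal to decoy for pulse $i$ are $2^{n_i}y:1$, where $y=\exp(-\mu/2)$. Give a decoy the score $T_i=4y$ and a signal the score $T_i=-(1+h_{n_i})$. Each score lies in $[-4,4]$. Its mean is at most zero, because $2^n(1+h_n)\geq4$ for every $n$. By Hoeffding's inequality, $\sum_{i\in D}T_i\leq8\varepsilon M$ except with probability $\gamma$. This inequality reads
\[
\sum_{\text{signals }i\in D}h_{n_i}\geq(4y-8\varepsilon)M-(4y+1)S .
\]
Define
\begin{equation}
v=f\left[\frac{4y(1-\sigma)-8\varepsilon}{\sigma}-1\right], \label{v}
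\end{equation}
and take parameters with $0<v\leq1$, so that $4y>8\varepsilon$. If the inequality holds and Alice does not abort, then $M/S\geq1/\sigma$, and the average of $fh_{n_j}$ over her choice of $j$ is at least $v$. If she aborts, Bob fails with certainty. Against all attacks, we may therefore take
\begin{equation}
p_B=1-(1-\gamma)v. \label{pB}
\end{equation}

{\bf Fairness of the protocol} -- Pick $p\geq5/6$ with $1-p\leq(1-\gamma)v$, and set $\kappa=6(1-p)$. By (\ref{H}), (\ref{pA}) and (\ref{pB}), neither player can cheat with probability above $p$, and
\begin{equation}
H\leq3(1-p)E+\gamma+2\exp(-M/20200). \label{fair}
\end{equation}
With single photons, we can drop the decoys and their test and set $M=1$. The same proofs then give $p=1-f<0.854$ at any loss, which improves on \cite{chai} while using only one qubit.

{\bf Experimental parameters} -- We keep the values of \cite{pappa}.
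\begin{center}
\begin{tabular}{lc}
Parameter & Value\\ \hline\hline
Fixed loss at the receiver & 1 dB\\
Fibre loss & 0.2 dB/km\\
Detector efficiency & 0.2\\
Dark count probability $d$ & $10^{-5}$\\
Flip probability $e$ & 0.01
\end{tabular}
\end{center}
For $L$ km of fibre, $t=0.2\times10^{-(0.2L+1)/10}$. We choose $M=10^8$ and $\varepsilon=2.5\times10^{-4}$. The last two terms of (\ref{fair}) then total less than $4\times10^{-6}$.

{\bf Results} -- Table \ref{tab} follows by substitution in (\ref{E}), (\ref{par}), (\ref{v}) and (\ref{fair}). Every row violates (\ref{cl}). At 21 km, a classical protocol with the same cheating probability must abort more than seven times as often as ours. At 100 km the factor is still above three. At 150 km the advantage is small but strict, and $H$ remains below the $2\%$ considered acceptable in \cite{pappa}.

\begin{table*}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
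$L$ (km)&$\mu$&$\sigma$&$K$&$E\leq$&$v\geq$&$p$&$H\leq$&classical $H\geq$\\ \hline
21 &0.04&0.6659&$5.6\times10^{10}$&0.01202&0.14119&0.860&0.51\%&3.92\%\\
50 &0.08&0.6652&$1.1\times10^{11}$&0.01383&0.13638&0.864&0.57\%&3.69\%\\
100&0.20&0.6602&$4.1\times10^{11}$&0.02495&0.12591&0.875&0.94\%&3.12\%\\
150&0.55&0.6449&$1.4\times10^{12}$&0.06032&0.09809&0.902&1.78\%&1.92\%
\end{tabular}
\end{ruledtabular}
\caption{Guarantees of the laser protocol. The last column is the classical bound $2(1-p)^2$.}
\label{tab}
\end{table*}

The cost is a long block of pulses, lasting about 1 to 25 minutes at 1 GHz. One block can, however, serve for $M/2$ coins. Alice additionally requires $S\geq M/2$, which for the tabulated values fails with probability below $\exp(-10^6)$. She then draws the indices without replacement, and steps 4 and 5 are run for each. Each index is uniform among the signals, and both security proofs allow the cheater to know the bases and bits of all other pulses. So each coin, considered on its own, obeys the same bounds, at fewer than $3\times10^4$ pulses per coin.

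{\bf Reaching the noise threshold} -- In the second protocol, Alice encodes two bits $s_1,s_2$ in one pulse. Let $\omega_{s_1s_2}$ be her states, weighted by their probabilities. We require that they hide the parity:
\begin{equation}
\omega_{00}+\omega_{11}=\omega_{01}+\omega_{10}. \label{po}
\end{equation}
Let $w_\beta$ be the probability, given a click, that setting $\beta$ does not return $s_\beta$. Put $w=w_1+w_2$.

Fix an integer $r\geq1$. With probability $1-2^{1-r}$, Alice simply asks Bob for a random bit, which is the outcome. Otherwise she announces a random bit $a$, and they play the following round.
\begin{enumerate}
\item Alice sends $K$ independently encoded pulses. Bob measures each with a uniformly random setting and announces the first click. Only this pulse is used below. If there is no click, the round is \emph{disputed}.
\item Bob sends a guess $g$ for $s_1$. It is his result if $\beta=1$ and a random bit if $\beta=2$. Alice answers ``right'' or ``wrong''.
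\item After ``wrong'', if $\beta=1$, Bob disputes the round with probability $1/2$. If he does not dispute it, or if $\beta=2$, the outcome is $a$.
\item After ``right'', if $\beta=1$, Bob yields and the outcome is $a$. If $\beta=2$, he sends his result as a guess for $s_2$. If it is correct, Alice confirms it and the outcome is $\bar a$. Otherwise she disputes the round.
\end{enumerate}
A disputed round is replayed with new pulses and the same $a$. After $r$ disputes the players abort.

\emph{Honest players.} Given a click, step 3 leads to a dispute with probability $w_1/4$, and step 4 with probability $w_2/4$. The two outcomes are equally likely because $a$ is uniform.

\emph{Malicious Alice.} A round ends with $\bar a$ only if $\beta=2$, which has probability $1/2$. To bound the probability of $a$, condition on the announced click. Let $\tau_g$ be Alice's subnormalised state when setting 1 returns $g$, and let $\tau=\tau_0+\tau_1$. Let $R_g$ be her measurement operator for answering ``wrong'' to $g$. If she answers ``right'' and $\beta=2$, the round cannot end with $a$. It therefore fails to end with $a$ with probability at least
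\[
\tfrac14\sum_g\big[\tr R_g\tau_g+\tr(I-R_g)\tau\big]\geq\tfrac14\sum_g\tr\tau_g=\tfrac14 .
\]
These bounds hold whatever happened in earlier rounds. By induction on $r$, she misses either target with probability at least $4^{-r}$. Asking Bob for a random bit does no better.

\emph{Malicious Bob.} With probability $2^{-r}$, the rounds are played and his target is $\bar a$. As before, let him always compute the second guess $g'$ as if he had heard ``right''. By (\ref{po}), the parities of the pulses are uniform and independent of the state he receives. Hence $g\oplus g'=s_1\oplus s_2$ with probability $1/2$, whichever pulse he selects. Each round thus ends with $\bar a$ with probability at most $1/2$, and he misses his target with probability at least $2^{-r}2^{-r}$.

The protocol therefore has
\begin{equation}
p_A=p_B=1-4^{-r},\qquad \lim_{K\to\infty}H=2\,(w/8)^r. \label{two}
\end{equation}
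This value of $H$ is $(2w)^r$ times the classical bound. Whenever $w<1/2$, we obtain an advantage for large finite $K$. Increasing $r$ then makes both $H$ and its ratio to the classical bound as small as desired.

For single photons, the observables measured after a click are $\lambda Z$ and $\lambda X$. Here $Z$ and $X$ are Pauli matrices,
\[
\lambda=\frac{(1-2e)\,t}{t+(1-t)d},
\]
and the BB84 error rate is $(1-\lambda)/2$. The states
\[
\omega_{s_1s_2}=\tfrac18\Big(I+\tfrac{1}{\sqrt2}\big[(-1)^{s_1}Z+(-1)^{s_2}X\big]\Big)
\]
satisfy (\ref{po}) and give $w=1-\lambda/\sqrt2$. We thus have an advantage when $\lambda>1/\sqrt2$, that is, at every error rate below $f$.

On our link this condition is $t/(1-t)>d/(0.98\sqrt2-1)$. It holds for $L\leq189.3$ km and fails for $L\geq189.4$ km. In comparison, the $4\%$ limit of \cite{berlin} is met at about 151 km with the same ideal source. At 180 km, for example, $r=1$ gives cheating probability $3/4$ with $H<11.2\%$, against $12.5\%$ classically.

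{\bf Optimality} -- The measurements $N_1,N_2$ are \emph{compatible} if they are the marginals of a single measurement with outcomes $(c_1,c_2)$. Consider all finite protocols in which Bob's only quantum operation is to feed pulses to his untrusted receiver. Alice's devices and the classical communication are unrestricted. Let $N_1,N_2$ now describe the honest link and receiver together, conditioned on a click. We claim that \emph{no such protocol has an advantage if $N_1,N_2$ are compatible, and that, in finite dimension, one does if they are not}.

Suppose that they are compatible, and turn a given protocol into a classical one as follows. Alice simulates her laboratory, the link and the joint measurement. For each pulse she sends either ``no click'' or the pair $(c_1,c_2)$, from which Bob reads $c_\beta$. The honest statistics are unchanged. A cheating Bob in the classical protocol can be imitated in the original one, by performing the joint measurement. A cheating Alice can also be imitated, by sending her data to a receiver that reads out $c_\beta$. So the classical protocol has the same $H$, $p_A$ and $p_B$, and (\ref{cl}) holds.

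Suppose that they are incompatible, and put $B_\beta=N_{\beta,0}-N_{\beta,1}$ on the support of the click operator $C$. Wolf, P\'erez-Garc\'ia and Fern\'andez \cite{wolf} proved that there are then a bipartite state and binary measurements with observables $A_0,A_1$ such that
\[
\chi=\langle A_0\otimes(B_1+B_2)+A_1\otimes(B_1-B_2)\rangle>2 .
\]
Choose a uniform bit $x$, measure $A_x$ with result $(-1)^{s_1}$, and set $s_2=s_1\oplus x$. The states $\omega_{s_1s_2}$ left on the second system satisfy (\ref{po}), by no-signalling. Their error probabilities obey $(1-2w_1)+(1-2w_2)=\chi/2$, so $w<1/2$. Alice now directly prepares the ensemble $C^{-1/2}\omega_{s_1s_2}C^{-1/2}$, normalised by a common factor. It still satisfies (\ref{po}), and it has the same $w$ given a click. Equation (\ref{two}) proves the claim.

It remains to show that multi-photon states cannot extend the range of our link. Let $L\geq189.4$ km, so that $t<2.6\times10^{-5}$. The measurements commute with the photon number $n$, so it suffices to prove compatibility for each $n$. For $n=0$ both results are random bits. For $n=1$, a joint measurement is $(I\pm\lambda Z\pm\lambda X)/4$, which is positive since $\lambda\leq1/\sqrt2$.

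For $n\geq2$, the number $m$ of registered photons, given a click, has probability proportional to
\[
u_0=d(1-t)^n,\qquad u_m=\tbinom nm t^m(1-t)^{n-m}\quad(m\geq1).
\]
These weights satisfy
\[
\sum_{m>n/2}u_m\leq2^nt^{(n+1)/2}\leq4t^{3/2}(1-t)^{n-2}<u_0 .
\]
We can therefore couple two copies $m_1,m_2$ of $m$ so that $m_1+m_2\leq n$. Indeed, give weight $u_m$ to both $(m,0)$ and $(0,m)$ for each $m>n/2$, and put the remaining weight on $m_1=m_2$. Now select disjoint random sets of $m_1$ and $m_2$ photons, and register them in settings 1 and 2 respectively, with an empty set giving a random bit. This is a joint measurement of $N_1$ and $N_2$. Hence no source gives an advantage at these distances.

{\bf Discussion} -- A quantum advantage in coin flipping is available from a decoy-state BB84 link at distances comparable to those of QKD, although the players use neither error correction nor privacy amplification. For an untrusted two-setting receiver, the limit is set exactly by measurement incompatibility. As in QKD, an implementation must enforce the assumptions on the devices. In particular, setting-dependent detection opens known attacks \cite{side}.

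Pappa et al.\ asked whether the effect of noise on honest aborts can be reduced with existing technology. Equation (\ref{two}) makes aborts arbitrarily rare at every error rate below $14.6\%$ while preserving the advantage, but the cheating probability then tends to one. We do not know whether this can be avoided with unentangled pulses. We also leave open the exact range of laser sources, which lies between 150 and 189.4 km on this link. Finally, our impossibility proof does not cover receivers that are trusted or have more settings, and these may tolerate more noise.

\end{document}
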